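\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sX}{\mathsf{X}}
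\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Ising Model: Local Spin Correlations from a Discrete Cauchy Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gheissari, Hongler and Park proved that every local spin correlation of the
critical planar Ising model has an explicit Pfaffian infinite-volume limit and
an explicit first-order correction governed by the conformal radius of the
domain. We give a short proof of their theorems.

We write the full-plane fermion two-point function in the presence of a spin as
a closed-form integral, and use it as a Cauchy kernel in both variables. With a
crude bound on disorder correlations, this shows that near the origin the effect
of the domain is carried, to first order, by one real and one complex number.
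The known one-point functions of the energy and of the spin identify these
numbers. The passage from one-point functions to arbitrary patterns needs no
boundary value problem, harmonic measure estimate or compactness argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The planar Ising model puts a spin $\pm1$ on each face of a square grid, with
weights that favour agreement between neighbours. At the critical temperature it
is expected to be described at large scales by a Conformal Field Theory with two
non-trivial primary fields: the spin, of dimension $\frac18$, and the energy
density, of dimension $1$.

For these two fields the prediction is a theorem. Let $\Omega_\delta$ discretize
a simply connected domain $\Omega\ni0$, impose plus boundary conditions, and let
$r_\Omega(z)$ be the conformal radius of $\Omega$ at $z$. Hongler and Smirnov
\cite{HS} and Chelkak, Hongler and Izyurov \cite{CHI15} showed that, as
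$\delta\to0$,
\begin{align}
\E_{\Omega_\delta}[\sigma_0\sigma_{(1+i)\delta}]
 &=\tfrac{\sqrt2}{2}+\tfrac{\sqrt2}{\pi}\,r_\Omega^{-1}(0)\,\delta+o(\delta),
 \label{eq:energy}\\
\E_{\Omega_\delta}[\sigma_0]
 &=2^{1/4}\,\mathcal C\,r_\Omega^{-1/8}(0)\,\delta^{1/8}+o(\delta^{1/8}),
 \label{eq:spin}
\end{align}
where $\mathcal C>0$ is an explicit lattice constant.

\subsubsection*{Spin Pattern Probabilities}
Gheissari, Hongler and Park \cite{GHP} extended these expansions to all functions
of finitely many spins near the origin.

\begin{theorem*}[\cite{GHP}; see Corollary~\ref{cor:pattern}]
The probability of a given spin pattern at the origin differs from its
infinite-volume limit by a multiple of $r_\Omega^{-1/8}(0)\,\delta^{1/8}$, up to
$o(\delta^{1/8})$. If the pattern is prescribed only up to a global spin flip, the
difference is a multiple of $r_\Omega^{-1}(0)\,\delta$, up to $o(\delta)$. The
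limits and the coefficients are given by explicit Pfaffians.
\end{theorem*}

Their proof builds multipoint contour observables and characterizes them by
discrete Riemann boundary value problems. It constructs the full-plane spinor
recursively from the harmonic measure of the slit plane. It then extends the
convergence theory of \cite{CHI15} to arbitrary source points near the branch
point.

We replace these steps by one exact identity, Proposition~\ref{prop:identity}.
It expresses the effect of the domain on the fermion two-point function near the
origin as a double contour sum at macroscopic distance. The expansion of an
explicit kernel and the antisymmetry of fermions then leave only three real
parameters. They can be read off from one-point functions, so we never have to
find the scaling limit of a fermionic observable. We use no result of \cite{GHP}.
All our inputs are listed in \S\ref{sec:inputs}; they predate \cite{GHP}.

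\subsubsection*{Earlier Work}
The closest argument we know is due to Chelkak, Izyurov and Mahfouf \cite{CIM},
and is also used in \cite{CHI21}. They simplify \cite{CHI15} by a Cauchy formula
that recovers the value of a spinor next to its branch point, with a discrete
$z^{-1/2}$ of Dub\'edat \cite{Dub} as kernel. We need the values at all pairs of
nearby corners, and use a two-point kernel instead.

Discrete exponentials and the integral \eqref{eq:HC} come from the work of Mercat
\cite{Mer} and Kenyon \cite{Ken}. The factor $\frac{u-v}{u+v}$ in \eqref{eq:HC0}
is modelled on the two-particle form factor of the Ising spin field; see
\cite{BKW,Pal}. The fermions are those of Kaufman \cite{Kau} and of Kadanoff and
Ceva \cite{KC}. Their holomorphicity and Pfaffian structure are known
\cite{Hon,HKZ,CCK}. We reprove both, in the transfer matrix formalism of
\cite{HKZ}, in order to fix all signs. Discrete contour integrals are applied to
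lattice local fields in \cite{HKV}. The recent preprint \cite{OAI} argues, by
comparison inequalities and reflection positivity, that a local function has one
leading component in each spin-flip sector; we do not use it.

\subsection{Notation}\label{sec:notation}

As in \cite{GHP}, we work on the rotated grid $\C_1=(1+i)\Z^2+1$ and on
$\C_\delta=\delta\C_1$. Faces and edges are identified with their centres.
\begin{itemize}
\item A Gaussian integer $m+in$ is a \emph{face} if $m+n$ is even, and a
\emph{vertex} otherwise.
\item The \emph{edges} $e\in\Z[i]+\frac{1+i}2$ are the centres of the unit squares
of $\Z[i]$.
\item The points $e+\frac\nu2$, $\nu\in\{\pm1,\pm i\}$, are the four \emph{sides}
of $e$. A side of an edge is called a \emph{corner}. Unless stated otherwise, the
argument of a corner is taken in $(-\frac\pi4,\frac{7\pi}4)$.
\item A corner $c$ lies halfway between a face $c^\circ$ and a vertex $c^\bullet$.
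With $\lambda=e^{i\pi/4}$, we set $\omega_c=1,\lambda,\lambda^2,\lambda^3$ when
$c^\circ-c^\bullet=1,-i,-1,i$ respectively.
\item We write $s(z)=\re z-\im z$, $t(z)=\re z+\im z$ and $Q_m=[-m,m]^2$.
\end{itemize}
To each edge we attach two of its sides and a constant:
\[
(e^+,e^-,\kappa_e)=
\begin{cases}
(e-\frac12,\ e-\frac i2,\ 0)&\text{if $s(e)$ is odd},\\[2pt]
(e-\frac i2,\ e-\frac12,\ \sqrt2)&\text{if $s(e)$ is even}.
\end{cases}
\]
Distinct edges, even adjacent ones, give disjoint pairs $\{e^+,e^-\}$.

\subsubsection{Ising Model}
A \emph{discrete domain} is a finite set $\Lambda$ of faces of $\C_1$ whose
complement is connected. Let $\sigma_e$ be the product of the two spins separated
by $e$. The measure $\PP_\Lambda$ fixes the spins outside $\Lambda$ to $+1$ and has
weights $\exp(\beta_c\sum_e\sigma_e)$, where $\beta_c=\frac12\log(1+\sqrt2)$. Let
$R=R(\Lambda)$ be the largest integer such that all faces in $Q_{2R}$ belong to
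$\Lambda$. We assume $R$ is large, and $\Lambda\to\C$ means $R\to\infty$.
Constants in $O(\cdot)$ may depend on fixed corners and edges, but never on
$\Lambda$.

Let $\Omega\ni0$ be a bounded simply connected domain with smooth boundary, and
let $\Omega_\delta$ be the largest component of the graph $\Omega\cap\C_\delta$.
After rescaling by $\delta^{-1}$, its faces form a discrete domain
$\Lambda_\delta$ with $R\asymp\delta^{-1}$. We write $\PP_{\Omega_\delta}$ for the
corresponding measure on the faces of $\C_\delta$. Set
\[
\mu=\tfrac{\sqrt2}2,\qquad
\mu_e=\lim_{\Lambda\to\C}\frac{\E_\Lambda[\sigma_0\sigma_e]}{\E_\Lambda[\sigma_0]},
\qquad
\cA_\Omega=-\tfrac14\,\partial_z\log r_\Omega(z)\big|_{z=0}.
\]
The existence of $\mu_e$ is part of Theorem~\ref{thm:odd}. For a finite set $\cB$
of edges of $\C_1$, put
\[
\epsilon(\delta\cB)=\prod_{e\in\cB}(\mu-\sigma_{\delta e}),\qquad
\epsilon_{[0]}(\delta\cB)=\prod_{e\in\cB}(\mu_e-\sigma_{\delta e}).
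\]

\subsubsection{Explicit Functions}
For a corner or edge $z=x+iy$, the \emph{discrete exponential} is
\[
\ex_u(z)=\frac{(1-u)^{\lfloor x\rfloor}\,(1-iu)^{\lfloor y\rfloor}}
               {(1+u)^{\lceil x\rceil}\,(1+iu)^{\lceil y\rceil}}.
\]
For $a\in\R$, let $\ell_a$ be the ray $e^{-ia}\R_{>0}$, oriented outwards, on which
$\sqrt u:=e^{-ia/2}|u|^{1/2}$. We call $a$ \emph{admissible} for $z$ if
$|a-\arg z|<\frac\pi2$. For distinct corners $c,d$ define
\begin{align}
H_\C(c,d)&=\frac2{\pi i}\int_{\ell_b}\ex_{-v}(c)\,\ex_v(d)\,dv,\label{eq:HC}\\
H_{[\C,0]}(c,d)&=H_\C(c,d)+\frac1{\pi^2i}\int_{\ell_a}\int_{\ell_b}
 \frac{u-v}{u+v}\,\frac{\ex_u(c)\,\ex_v(d)}{\sqrt u\,\sqrt v}\,dv\,du.
 \label{eq:HC0}
\end{align}
In \eqref{eq:HC}, $b$ is admissible for $d-c$, with any determination of its
argument. In the double integral, $a$ is admissible for $c$, $b$ is admissible for
$d$, and $|a-b|<\pi$. Both functions are set to zero on the diagonal. For
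$k\in\Z$ define
\begin{equation}\label{eq:G}
G_k(c)=-\overline{\omega}_c\sum_p\Res_{u=p}\frac{\ex_u(c)}{(-u)^k\sqrt u},
\qquad \arg u\in(-\arg c,\ 2\pi-\arg c),
\end{equation}
where $p$ runs over the poles of $u\mapsto\ex_u(c)$. The entries of our matrices
are
\begin{align*}
F_\C(c,d)&=\frac{H_\C(c,d)}{\omega_c\omega_d},&
E(c,d)&=-\frac2\pi\im(\omega_c\overline{\omega}_d),\\
F_{[\C,0]}(c,d)&=\frac{H_{[\C,0]}(c,d)}{\omega_c\omega_d},&
E_{[0]}(c,d)&=i\big(G_0(c)G_1(d)-G_1(c)G_0(d)\big).
\end{align*}

\subsection{Main Results}

Let $\cB=\{e_1,\dots,e_n\}$ be a set of edges of $\C_1$, and let
$(c_1,\dots,c_{2n})=(e_1^+,e_1^-,\dots,e_n^+,e_n^-)$. For a function $A$ of two
corners, $A|_\cB$ is the matrix $(A(c_j,c_k))_{j,k}$. Put $\bE^\cB=E|_\cB$ and
$\bE^\cB_{[0]}=E_{[0]}|_\cB$. Let $\bF^\cB$ and $\bF^\cB_{[0]}$ be $F_\C|_\cB$ and
$F_{[\C,0]}|_\cB$ with their $n$ diagonal $2\times2$ blocks set to zero. We write
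$D_{\bE}\Pf(\bF)=\frac d{dh}\Pf(\bF+h\bE)|_{h=0}$.

\begin{theorem}[Spin-symmetric correlations]\label{thm:even}
The matrices $\bF^\cB$ and $\bE^\cB$ are real and antisymmetric, and as
$\delta\to0$,
\[
\E_{\Omega_\delta}[\epsilon(\delta\cB)]
=\Pf(\bF^\cB)+\delta\,r_\Omega^{-1}(0)\,D_{\bE^\cB}\Pf(\bF^\cB)+o(\delta).
\]
\end{theorem}

\begin{theorem}[Spin-antisymmetric correlations]\label{thm:odd}
For every edge $e$, the limit $\mu_e$ exists and equals
$\kappa_e-F_{[\C,0]}(e^+,e^-)$. The matrices $\bF^\cB_{[0]}$ and $\bE^\cB_{[0]}$
are antisymmetric, the first is real, and as $\delta\to0$,
\[
\frac{\E_{\Omega_\delta}[\sigma_0\,\epsilon_{[0]}(\delta\cB)]}
     {\E_{\Omega_\delta}[\sigma_0]}
=\Pf(\bF^\cB_{[0]})
+\delta\,\re\Big[\cA_\Omega\,D_{\bE^\cB_{[0]}}\Pf(\bF^\cB_{[0]})\Big]+o(\delta).
\]
\end{theorem}

\begin{remark*}
These are Theorems 1.1 and 1.2 of \cite{GHP}, with matrices indexed by corners
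rather than oriented edges. Dividing the four matrices by $-2$ restores the factor
$(-2)^n$ used there. In both theorems, the first term is also the limit of the
left side along any sequence $\Lambda\to\C$.
\end{remark*}

Now let $\cF\ni0$ be a finite connected set of faces and let
$\rho\in\{\pm1\}^\cF$. Take for $\cB$ the edges crossed by a spanning tree of
$\cF$, and let $\rho_e$ be the value of $\sigma_e$ in $\rho$. Write $\bJ(a_e)$ for
the block diagonal matrix with blocks
$\left(\begin{smallmatrix}0&a_e\\-a_e&0\end{smallmatrix}\right)$, $e\in\cB$, and
set
\[
w_\rho=\prod_{e\in\cB}\Big(-\frac{\rho_e}2\Big),\qquad
\bF^\rho=\bF^\cB-\bJ(\rho_e+\mu),\qquad
\bF^\rho_{[0]}=\bF^\cB_{[0]}-\bJ(\rho_e+\mu_e).
\]

\begin{corollary}[Pattern probabilities]\label{cor:pattern}
As $\delta\to0$,
\begin{align*}
\PP_{\Omega_\delta}\big[\sigma|_{\delta\cF}\in\{\pm\rho\}\big]
&=w_\rho\Pf(\bF^\rho)
 +\delta\,r_\Omega^{-1}(0)\,w_\rho\,D_{\bE^\cB}\Pf(\bF^\rho)+o(\delta),\\
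\PP_{\Omega_\delta}\big[\sigma|_{\delta\cF}=\rho\big]
&=\tfrac12w_\rho\Pf(\bF^\rho)
 +\delta^{1/8}\,r_\Omega^{-1/8}(0)\,2^{-3/4}\,\mathcal C\,\rho_0\,w_\rho
  \Pf(\bF^\rho_{[0]})+o(\delta^{1/8}).
\end{align*}
The first terms are the infinite-volume probabilities of the two events.
\end{corollary}

\subsection{Proof Outline}

Section~\ref{sec:dca} proves a discrete Cauchy formula.
Section~\ref{sec:twopoint} shows that it applies both to the two-point observables
of a domain and to the kernels \eqref{eq:HC}--\eqref{eq:HC0}, and gives two
estimates.
\begin{itemize}
\item At macroscopic separation, the observables of the domain are $O(R^{-1/8})$.
Any bound $o(1)$ would do.
\item When one argument is far away, the kernels are sums of two or three products
of one-variable functions, up to a small error.
\end{itemize}
Section~\ref{sec:multipoint} reduces local correlations to two-point observables.
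Section~\ref{sec:scaling}, the core of the proof, applies the Cauchy formula twice
and inserts the two estimates. Section~\ref{sec:proofs} concludes, and
Appendix~\ref{app:examples} works out two examples.

\subsection{Known Results Used}\label{sec:inputs}

We use the Griffiths and FKG inequalities, Kramers--Wannier duality
\cite[Chapter 3]{FV}, and the following.
\begin{itemize}
\item The expansion \eqref{eq:energy}, which is \cite[Theorem 1.1]{HS} for edges of
length $\sqrt2\,\delta$. Shifting the grid by $O(\delta)$ is harmless, since the
left side is monotone in the domain.
\item The expansion \eqref{eq:spin} and the discrete derivatives of the
magnetization \cite[Theorems 1.2 and 1.5]{CHI15}:
\begin{equation}\label{eq:ratio}
\frac{\E_{\Omega_\delta}[\sigma_{2\delta}]}{\E_{\Omega_\delta}[\sigma_0]}
 =1+2\delta\re\cA_\Omega+o(\delta),\qquad
\frac{\E_{\Omega_\delta}[\sigma_{2i\delta}]}{\E_{\Omega_\delta}[\sigma_0]}
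 =1-2\delta\im\cA_\Omega+o(\delta).
\end{equation}
\item Wu's exponent for the infinite-volume measure: for faces $y\ne0$,
\begin{equation}\label{eq:wu}
\E_{\C_1}[\sigma_0\sigma_y]\asymp|y|^{-1/4}.
\end{equation}
See \cite{MW}. In all directions, it follows from \cite[Theorem 1.1]{CHI15} by
comparison with the free and plus measures in a disc.
\end{itemize}

\section{Discrete Complex Analysis}\label{sec:dca}

This section sets up the one tool from discrete complex analysis that we need. The
definition below is a complex-linear form of the usual propagation equation
\cite{Mer}.

\begin{definition}
A function $f$ on corners is \emph{holomorphic at the edge $e$} if there are
$A,B\in\C$ such that $f(e+\frac\nu2)=A+B\nu$ for all $\nu\in\{\pm1,\pm i\}$.

We say that $f$ is \emph{holomorphic in $Q_m$ with a pole at $c$} if it is
holomorphic at every edge $e\in Q_m$ under the following convention: when
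$c=e+\frac\nu2$ is a side of $e$, the value $f(c)$ is replaced by $i\bar\nu$.
\end{definition}

A \emph{spinor} is a function of a corner together with a determination of its
argument, which changes sign when that argument increases by $2\pi$. The same
definitions apply to spinors, the sides of $e$ being taken with arguments within
$\frac\pi4$ of a determination of $\arg e$. A pole $c$ comes with a determination,
and the value $i\bar\nu$ refers to that one. The product of two spinors is an
ordinary function.

We write $\oint_{\partial Q_m}f(z)\,dz$ for the sum of $i\nu f(z)$ over the corners
$z\in\partial Q_m$, where $\nu$ is the outer unit normal at $z$.

\begin{lemma}[Cauchy formula]\label{lem:cauchy}
Let $f,g$ be two functions or two spinors, and let $c,d$ be distinct corners in the
interior of $Q_m$. Suppose that $f$ is holomorphic in $Q_m$ with a pole at $c$.
Then
\[
\oint_{\partial Q_m}f(z)g(z)\,dz=
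\begin{cases}
2g(c)&\text{if $g$ is holomorphic in $Q_m$},\\
2g(c)+2f(d)&\text{if $g$ is holomorphic in $Q_m$ with a pole at $d$}.
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $\sum_\nu i\nu(A+B\nu)(A'+B'\nu)=0$, because $\sum_\nu\nu^k=0$ for
$k=1,2,3$. Add these identities over the edges in $Q_m$. The two terms at an
interior corner cancel unless it is a pole. At $c$, each of the two terms is
$i\nu\cdot i\bar\nu\,g(c)=-g(c)$, and similarly at $d$.
\end{proof}

\section{Discrete Two-point Observables}\label{sec:twopoint}

We now exhibit two families of holomorphic functions with a pole. The first comes
from the Ising model in a domain, and the second from the integrals of
\S\ref{sec:notation}.

\subsection{Bounded Domain Observables}

\subsubsection{Transfer Matrix}
Regard $s$ as position and $t$ as time. Both coordinates are even at faces, odd at
vertices, and half-integers at corners; at edges, $s+t$ is odd. Choose an even $N$
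with $\Lambda\subset\{|s|,|t|<N\}$, restrict to $|s|,|t|\le N$, and glue the rows
$t=\pm N$ to obtain a cylinder.

Consider the vector space whose basis is the set of spin configurations of a row.
For even $k\in[-N,N]$, let $\sZ_k$ multiply by the spin at position $k$, and let
$\sX_k$ flip that spin. Put $h_s=\sX_s$ for even $s$ and
$h_s=\sZ_{s-1}\sZ_{s+1}$ for odd $s$. To each edge of the cylinder attach the
\emph{gate}
\[
V_e=1+\vartheta_e\,h_{s(e)}.
\]
If $e$ borders a face of $\Lambda$, we take
$\vartheta_e=\vartheta:=\sqrt2-1=\tanh\beta_c=e^{-2\beta_c}$. Otherwise we take
$\vartheta_e=1$ for odd $s(e)$ and $\vartheta_e=0$ for even $s(e)$, which forces
$\sigma_e=1$.

The gates with a given time commute, and form a \emph{layer}. Let $T$ be the
product of all layers, with later times to the left, and let $\tr$ be the
normalized trace. The complement of $\Lambda$ is connected, so $\tr T$ is, up to a
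constant, the partition function of the model in which all spins outside $\Lambda$
are equal. For observables invariant under the global flip, this model agrees with
$\PP_\Lambda$.

Call $\{t=0,\ s>0\}=e^{-i\pi/4}\R_{>0}$ the \emph{cut}. Let $T_{[0]}$ be obtained
from $T$ by replacing $V_e$ with $h_{s(e)}V_e$ at every edge on the cut. This
inserts the product of $\sigma_0$ and an outside spin, so
$\tr T_{[0]}/\tr T=\E_\Lambda[\sigma_0]>0$.

\subsubsection{Fermions}
For odd $j$ let $\sM_j=\prod_{k<j}\sX_k$, and for even $k$ let
\[
\chi_{k\pm\frac12}=\sM_{k\pm1}\sZ_k,\qquad
\gamma_{k-\frac12}=\chi_{k-\frac12},\qquad
\gamma_{k+\frac12}=i\chi_{k+\frac12}.
\]
The $\chi$'s are real matrices. The $\gamma$'s anticommute pairwise and square to
$1$, and
\begin{equation}\label{eq:h}
h_s=-\chi_{s-\frac12}\chi_{s+\frac12}=i\gamma_{s-\frac12}\gamma_{s+\frac12}.
\end{equation}
For a corner $c$ put $\chi_c:=\chi_{s(c)}=\sM_{s(c^\bullet)}\sZ_{s(c^\circ)}$.
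Checking the four values of $c^\circ-c^\bullet$ gives
\begin{equation}\label{eq:eta}
\omega_c\chi_c=\eta_c\gamma_{s(c)},\qquad\text{where}\quad
\eta_{e\pm\frac12}=\lambda,\quad\eta_{e\pm\frac i2}=1\quad\text{for every edge }e.
\end{equation}

Given distinct corners $c_1,\dots,c_{2n}$, insert each $\chi_{c_j}$ into $T$
between the layers $t(c_j)\pm\frac12$. Take the trace, multiply by the sign of the
permutation in which the $\chi_{c_j}$ now stand, and divide by $\tr T$. Denote the
result by $\langle\chi_{c_1}\cdots\chi_{c_{2n}}\rangle_\Lambda$. The order chosen
between corners of equal time is immaterial, since they anticommute. Define
$\langle\cdots\rangle_{[\Lambda,0]}$ in the same way from $T_{[0]}$.

\begin{definition}
The real \emph{fermion} and \emph{spin-fermion} observables are
\[
F_\Lambda(c,d)=\langle\chi_c\chi_d\rangle_\Lambda,\qquad
F_{[\Lambda,0]}(c,d)=\langle\chi_c\chi_d\rangle_{[\Lambda,0]},
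\]
with value zero on the diagonal. We set $H_\Lambda=\omega_c\omega_dF_\Lambda$ and
$H_{[\Lambda,0]}=\omega_c\omega_dF_{[\Lambda,0]}$. The last function is extended
from arguments in $(-\frac\pi4,\frac{7\pi}4)$ to a spinor in each variable. All
four functions are antisymmetric.
\end{definition}

\begin{proposition}\label{prop:domain}
For every corner $c\in Q_{2R}$, both $H_\Lambda(c,\cdot)$ and
$H_{[\Lambda,0]}(c,\cdot)$ are holomorphic in $Q_{2R}$ with a pole at $c$.
\end{proposition}

\begin{proof}
Fix an edge $e\in Q_{2R}$. Write $\gamma=\gamma_{s(e)-1/2}$,
$\gamma'=\gamma_{s(e)+1/2}$ and $V=V_e=1+i\vartheta\gamma\gamma'$. Both $\gamma$
and $\gamma'$ commute with the other gates of the layer. We may therefore insert
$\omega_d\chi_d$, for a side $d=e+\frac\nu2$, directly next to $V$. By
\eqref{eq:eta}, this replaces $V$ by
\begin{align*}
\lambda V\gamma&=\lambda(\gamma-i\vartheta\gamma')&&(\nu=-1),&
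\lambda\gamma'V&=\lambda(\gamma'-i\vartheta\gamma)&&(\nu=1),\\
V\gamma'&=\gamma'+i\vartheta\gamma&&(\nu=-i),&
\gamma V&=\gamma+i\vartheta\gamma'&&(\nu=i).
\end{align*}
Since $\lambda(1-i\vartheta)=1+i\vartheta$, these four operators equal $A+B\nu$,
where
\[
A=\tfrac12(1+i\vartheta)(\gamma+\gamma'),\qquad
B=\tfrac1{2i}(1-i\vartheta)(\gamma-\gamma').
\]
The four insertions lie on the same side of $\chi_c$, so they carry the same sign.
This proves holomorphicity at $e$.

If $c$ is itself a side of $e$, the insertion with $d=c$ yields the scalar
$\eta_c^2$ when $c$ is later than $e$ ($\nu=1,i$), and $-\eta_c^2$ when $c$ is
earlier ($\nu=-1,-i$). In all four cases this equals $i\bar\nu$.

For $T_{[0]}$, only the edges on the cut are different. There the extra factor
$h_{s(e)}$ anticommutes with $\gamma$ and $\gamma'$. This changes the sign of the
two sides above the cut relative to the two sides below it, which is the
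definition of holomorphicity for the extended spinor.
\end{proof}

\subsubsection{Disorder Lines}
For a path $\Gamma$ of edges, let
$W_\Gamma=\exp(-2\beta_c\sum_{e\in\Gamma}\sigma_e)$.

\begin{lemma}\label{lem:disorder}
Let $c,d\in Q_{2R}$ be distinct corners, and let $\Gamma$ be a simple path in
$Q_{2R}$ from $c^\bullet$ to $d^\bullet$, possibly empty. Then
\[
|F_\Lambda(c,d)|=\big|\E_\Lambda[\sigma_{c^\circ}\sigma_{d^\circ}W_\Gamma]\big|,
\qquad
|F_{[\Lambda,0]}(c,d)|
=\frac{\big|\E_\Lambda[\sigma_0\sigma_{c^\circ}\sigma_{d^\circ}W_\Gamma]\big|}
      {\E_\Lambda[\sigma_0]}.
\]
\end{lemma}

\begin{proof}
The operator $\chi_c$ sits between the layers $t(c^\circ)$ and $t(c^\bullet)$. Up
to a sign, its factor $\sZ_{s(c^\circ)}$ inserts $\sigma_{c^\circ}$. Its factor
$\sM_{s(c^\bullet)}$ turns the gates $1+\vartheta_e\sX$ of the layer
$t(c^\bullet)$ with $s(e)<s(c^\bullet)$ into $\sX+\vartheta_e$. In other words, it
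reverses the couplings along the half-row joining $c^\bullet$ to the side $s=-N$.
The same holds for $d$.

The two half-rows and $\Gamma$ form a path with both ends on that side. Modulo
$2$, this path is the edge boundary of a set of faces. Flipping the spins in that
set moves the reversed couplings onto $\Gamma$, and changes the inserted spins by a
constant sign.
\end{proof}

\begin{lemma}\label{lem:bound}
Uniformly over corners $z\in\partial Q_{2R}$ and $w\in\partial Q_R$,
\[
|H_\Lambda(z,w)|+|H_{[\Lambda,0]}(z,w)|=O(R^{-1/8}).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:disorder} with a path $\Gamma$ that avoids the disc of radius
$\frac34R$ around $0$. By duality, $\E_\Lambda[W_\Gamma]$ is the correlation of the
spins at $z^\bullet$ and $w^\bullet$ in the free critical model on the graph of
edges bordering $\Lambda$. By Griffiths' inequality and \eqref{eq:wu}, it is
$O(R^{-1/4})$. This bounds $H_\Lambda$.

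Next, condition on the spins outside the disc of radius $\frac12R$. They determine
$\sigma_{z^\circ}\sigma_{w^\circ}W_\Gamma$. By monotonicity in boundary conditions
and \eqref{eq:spin}, the conditional mean of $\sigma_0$ is $O(R^{-1/8})$. The
numerator in Lemma~\ref{lem:disorder} is thus $O(R^{-3/8})$. Finally, there is a
face $y\notin\Lambda$ in $Q_{2R+2}$, so Griffiths' inequality and \eqref{eq:wu}
give
\[
\E_\Lambda[\sigma_0]=\E_\Lambda[\sigma_0\sigma_y]
\ge\E_{\C_1}[\sigma_0\sigma_y]\ge\mathrm{const}\cdot R^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Full Plane Observables}

\subsubsection{Discrete Exponentials}

\begin{lemma}\label{lem:exp}
Let $e$ be an edge and let $c,d,z$ be corners.
\begin{enumerate}
\item[(a)] $\ex_u(e+\frac\nu2)=(1-u\nu)\,\ex_u(e)$. Hence $\ex_u$ is holomorphic at
every edge.
\item[(b)] $\ex_0(c)=1$ and
$\overline{\ex_{1/\bar u}(c)}=-\overline{\omega}_c^{\,2}\,u\,\ex_u(c)$. Hence
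$\ex_u(c)=-\omega_c^2u^{-1}+O(u^{-2})$ as $u\to\infty$.
\item[(c)] The poles of $\ex_u(c)$ lie in $\{\pm1,\pm i\}$ and satisfy
$\re(uc)<0$. The poles of $\ex_{-u}(c)\,\ex_u(d)$ satisfy $\re(u(d-c))\le0$.
\item[(d)] Let $b\in\frac\pi4+\frac\pi2\Z$ satisfy $|b-\arg z|\le\frac\pi4$. Then
for every $\varrho>0$,
\[
\int_{\ell_b\cap\{|v|<1\}}|v|^{\varrho-1}|\ex_v(z)|\,|dv|
=\int_{\ell_b\cap\{|v|>1\}}|v|^{-\varrho}|\ex_v(z)|\,|dv|=O(|z|^{-\varrho}).
\]
\item[(e)] $G_{-k}(c)=\overline{G_k(c)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from the definition. For $c=x+iy$, the reflection in (b)
multiplies $\ex_u(c)$ by $(-1)^{\lfloor x\rfloor}i^{2y}u$, and
$(-1)^{\lfloor x\rfloor}i^{2y}=c^\bullet-c^\circ=-\overline{\omega}_c^{\,2}$.

In (c), the exponent of $1+u$ is $-\lceil\re c\rceil$ in the first function and
$\lfloor\re c\rfloor-\lceil\re d\rceil$ in the second. These are negative only if
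$\re c>0$, respectively $\re d\ge\re c$. The other three factors are treated alike.

In (d), the two integrals are equal by (b). For $v\in\ell_b$ with $r=|v|\le1$, the
choice of $b$ gives
\[
|\ex_v(z)|\le C\left(\frac{1-\sqrt2\,r+r^2}{1+\sqrt2\,r+r^2}
\right)^{\frac12(|\re z|+|\im z|)}\le Ce^{-r|z|/2},
\]
and the bound follows.

For (e), combine (b) with the identity
$\overline{\Res_{u=p}f(u)}=-\Res_{u=p}u^{-2}\,\overline{f(1/\bar u)}$, which holds
whenever $|p|=1$.
\end{proof}

By (b), (c) and Cauchy's theorem, the integrals \eqref{eq:HC} and \eqref{eq:HC0}
converge absolutely and do not depend on the choice of rays; note that the allowed
pairs $(a,b)$ form a convex set. Both functions are antisymmetric, by the
substitutions $v\mapsto-v$ and $u\leftrightarrow v$.

\subsubsection{Full Plane Fermion Observable}

\begin{proposition}\label{prop:plane}
The function $H_\C(c,\cdot)$ is holomorphic in every $Q_m$ with a pole at $c$.
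\end{proposition}

\begin{proof}
Fix an edge $e$ and take $b=\arg(e-c)$. Every side $d$ of $e$ has
$|d-e|=\frac12\le|e-c|$, so $b$ is admissible for $d-c$ unless $d=c$. By
Lemma~\ref{lem:exp}(a), the integral \eqref{eq:HC} along this one ray is
holomorphic at $e$. If $d=c=e+\frac\nu2$, the ray is $-\bar\nu\R_{>0}$ and the
integrand is $(1+\nu^2v^2)^{-1}$. The value is then
$\frac2{\pi i}\cdot(-\bar\nu\frac\pi2)=i\bar\nu$.
\end{proof}

\subsubsection{Full Plane Spin-fermion Observable}
Formula \eqref{eq:HC0} makes sense for any determinations of the arguments with
$|\arg c-\arg d|<2\pi$. It is unchanged when both increase by $2\pi$. With the
poles and the branch of \eqref{eq:G}, put
\[
q_c(v)=\sum_p\Res_{u=p}\frac{u-v}{u+v}\,\frac{\ex_u(c)}{\sqrt u}.
\]
This is a rational function of $v$, with poles only at the points $-p$. Expanding
$\frac{u-v}{u+v}$ in geometric series gives
\begin{equation}\label{eq:q}
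q_c(v)=
\begin{cases}
-\omega_c\big(G_0(c)+2vG_1(c)\big)+O(v^2),&v\to0,\\[2pt]
\phantom{-}\omega_c\big(G_0(c)+2v^{-1}G_{-1}(c)\big)+O(v^{-2}),&v\to\infty.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:single}
Let $a,b$ be allowed in \eqref{eq:HC0}. Suppose that $b$ is also admissible for
$d-c$ and that $q_c$ has no pole on $\ell_b$. Then
\begin{equation}\label{eq:single}
H_{[\C,0]}(c,d)=\frac1\pi\int_{\ell_b}q_c(v)\,\ex_v(d)\,\frac{dv}{\sqrt v}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $v\in\ell_b$. Integrate in $u$ over a keyhole contour around $\ell_a$, using
the branch $\arg u\in(-a,2\pi-a)$. The two banks give twice the integral over
$\ell_a$. At the poles of $\ex_u(c)$, this branch agrees with that of
\eqref{eq:G}. At the remaining pole $u=-v$ it gives $\sqrt u=i\sqrt v$, because
$|a-b|<\pi$. Hence
\[
\int_{\ell_a}\frac{u-v}{u+v}\,\frac{\ex_u(c)}{\sqrt u}\,du
=\pi i\,q_c(v)-2\pi\sqrt v\,\ex_{-v}(c).
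\]
In \eqref{eq:HC0}, the last term cancels $H_\C(c,d)$.
\end{proof}

\begin{proposition}\label{prop:planespin}
The function $H_{[\C,0]}$ extends to a spinor in each variable, and
$H_{[\C,0]}(c,\cdot)$ is holomorphic in every $Q_m$ with a pole at $c$.
\end{proposition}

\begin{proof}
Let $0<\arg d-\arg c<2\pi$. We must show that \eqref{eq:HC0} changes sign when
$\arg d$ decreases by $2\pi$. Choose $a$ admissible for $c$ such that $a+\pi$ is
admissible for $d$. On the ray $-\ell_a$ we have $\re(vc)<0<\re(vd)$. So this ray
is suitable for $d-c$, and by Lemma~\ref{lem:exp}(c) the function
$q_c(v)\ex_v(d)$ has no pole near it. For small $\varepsilon>0$,
Lemma~\ref{lem:single} therefore applies to the two determinations of $\arg d$,
with $b=a+\pi-\varepsilon$ and $b=a-\pi+\varepsilon$ respectively. Both rays can be
moved onto $-\ell_a$, where the two values of $\sqrt v$ are opposite. This proves
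the first claim.

Now fix an edge $e$, with $|\arg e-\arg c|\le\pi$. Take $a=\arg c$, and choose $b$
with $|b-\arg e|<\frac\pi4$ and $|a-b|<\pi$. Then $b$ is admissible for all four
sides of $e$, so the double integral is holomorphic at $e$ by
Lemma~\ref{lem:exp}(a). It vanishes at $d=c$ by antisymmetry. The second claim now
follows from Proposition~\ref{prop:plane}.
\end{proof}

\subsubsection{Behaviour at Infinity}

\begin{lemma}\label{lem:far}
There are functions $\Phi_0,\Phi_1$ and spinors $\Psi_{-1},\Psi_0,\Psi_1$ such
that, for each fixed corner $c$, as $z\to\infty$,
\begin{align*}
H_\C(c,z)&=\Phi_0(z)+\omega_c^2\,\Phi_1(z)+O(|z|^{-2}),&
\Phi_k(z)&=O(|z|^{-1}),\\
H_{[\C,0]}(c,z)&=\omega_c\sum_{k=-1}^1G_k(c)\,\Psi_k(z)+O(|z|^{-5/2}),&
\Psi_k(z)&=O(|z|^{-\frac12-|k|}).
\end{align*}
\end{lemma}

\begin{proof}
For each $z$ fix a ray $\ell_b$ as in Lemma~\ref{lem:exp}(d). It avoids
$\pm1,\pm i$, and for large $|z|$ it is suitable for $z-c$. Split the integral
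\eqref{eq:HC} at $|v|=1$. Use $\ex_{-v}(c)=1+O(v)$ on the inner part and
$\ex_{-v}(c)=\omega_c^2v^{-1}+O(v^{-2})$ on the outer part. Then apply
Lemma~\ref{lem:exp}(d) with $\varrho=1,2$.

No corner lies on a diagonal. We may thus choose the determination of $\arg z$ so
that $|b-\arg c|<\pi$, and then \eqref{eq:single} holds with $d=z$. Split that
integral in the same way, insert \eqref{eq:q}, and apply Lemma~\ref{lem:exp}(d)
with $\varrho=\frac12,\frac32,\frac52$. The coefficients $\Psi_k(z)$ are integrals
of half-integer powers of $v$ against $\ex_v(z)$. So they are spinors in $z$ and do
not depend on $c$.
\end{proof}

\section{Discrete Multipoint Observables}\label{sec:multipoint}

Here we express local correlations through the two-point observables, by Wick's
formula.

\begin{lemma}\label{lem:wick}
Let $\langle\cdot\rangle$ be $\langle\cdot\rangle_\Lambda$ or
$\langle\cdot\rangle_{[\Lambda,0]}$. For distinct corners,
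$\langle\chi_{c_1}\cdots\chi_{c_{2n}}\rangle$ is the Pfaffian of the antisymmetric
matrix with off-diagonal entries $\langle\chi_{c_j}\chi_{c_k}\rangle$.
\end{lemma}

\begin{proof}
Linear combinations $v_j$ of the $\gamma$'s satisfy
$v_jv_k+v_kv_j=2\tr(v_jv_k)$. In $\tr(v_1\cdots v_{2m})$, anticommute $v_1$ to the
right end and use cyclicity of the trace. The result is the first-row expansion of
a Pfaffian, so by induction
$\tr(v_1\cdots v_{2m})=\Pf(\tr(v_jv_k))_{j<k}$.

Each gate of $T$ or $T_{[0]}$ has the form
$a+bh_s=\gamma_{s-1/2}(a\gamma_{s-1/2}+ib\gamma_{s+1/2})$, a product of two such
combinations. The trace with insertions is therefore a Pfaffian. Reorder its rows
and columns so that the factors of the gates come first, followed by
$c_1,\dots,c_{2n}$. The gate factors move in pairs, so the sign of this reordering
is the sign in the definition of $\langle\cdot\rangle$. Thus
\[
\langle\chi_{c_1}\cdots\chi_{c_{2n}}\rangle
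=\frac1{\Pf A}\Pf\begin{pmatrix}A&B\\-B^{\mathsf T}&C\end{pmatrix}
=\Pf(C+B^{\mathsf T}A^{-1}B),
\]
where $\Pf A\ne0$ is the trace without insertions. The $(j,k)$ entry of the last
matrix depends only on $c_j$ and $c_k$. The case $n=1$ identifies it as
$\langle\chi_{c_j}\chi_{c_k}\rangle$.
\end{proof}

\begin{proposition}\label{prop:pfaffian}
For a set $\cB$ of edges in $Q_{2R}$ and real numbers $(m_e)_{e\in\cB}$,
\begin{align*}
\E_\Lambda\Big[\prod_{e\in\cB}(m_e-\sigma_e)\Big]
&=\Pf\big(F_\Lambda|_\cB+\bJ(m_e-\kappa_e)\big),\\
\frac1{\E_\Lambda[\sigma_0]}\,
\E_\Lambda\Big[\sigma_0\prod_{e\in\cB}(m_e-\sigma_e)\Big]
&=\Pf\big(F_{[\Lambda,0]}|_\cB+\bJ(m_e-\kappa_e)\big).
\end{align*}
\end{proposition}

\begin{proof}
Inserting $\sigma_e$ multiplies the gate at $e$ by $h_{s(e)}$ if $s(e)$ is odd. If
$s(e)$ is even, it replaces $1+\vartheta h_{s(e)}$ by
$1-\vartheta h_{s(e)}=V_e(\sqrt2-h_{s(e)})$. By \eqref{eq:h}, in both cases the
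gate is multiplied on the right by $\kappa_e-\chi_{e^+}\chi_{e^-}$. The left sides
are therefore equal to
\[
\Big\langle\prod_{e\in\cB}\big(m_e-\kappa_e+\chi_{e^+}\chi_{e^-}\big)\Big\rangle
=\sum_{\cB'\subset\cB}\ \prod_{e\in\cB\setminus\cB'}(m_e-\kappa_e)\,
\Big\langle\prod_{e\in\cB'}\chi_{e^+}\chi_{e^-}\Big\rangle.
\]
By Lemma~\ref{lem:wick}, this is the expansion of the right sides in the variables
$m_e-\kappa_e$.
\end{proof}

\section{Scaling Limits of Observables}\label{sec:scaling}

This section compares the observables of a domain with the full-plane kernels,
first exactly and then asymptotically.

\subsection{An Exact Identity}

\begin{proposition}\label{prop:identity}
Let $(H,K)$ be $(H_\Lambda,H_\C)$ or $(H_{[\Lambda,0]},H_{[\C,0]})$. For distinct
corners $c,d$ in the interior of $Q_R$,
\begin{equation}\label{eq:identity}
H(c,d)-K(c,d)=\frac14\oint_{\partial Q_{2R}}\oint_{\partial Q_R}
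K(c,z)\,K(d,w)\,H(z,w)\,dw\,dz.
\end{equation}
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:domain}, \ref{prop:plane} and \ref{prop:planespin},
Lemma~\ref{lem:cauchy} applies to $K(c,\cdot)$ and $H(d,\cdot)$ in $Q_{2R}$:
\[
\oint_{\partial Q_{2R}}K(c,z)H(d,z)\,dz=2H(d,c)+2K(c,d)=-2\big(H(c,d)-K(c,d)\big).
\]
For $z\in\partial Q_{2R}$, the function $H(z,\cdot)$ has no pole in $Q_R$. The same
lemma gives
\[
H(d,z)=-H(z,d)=-\frac12\oint_{\partial Q_R}K(d,w)H(z,w)\,dw.
\]
Substitute the second formula into the first.
\end{proof}

\subsection{Expansion in an Arbitrary Discrete Domain}

\begin{theorem}\label{thm:expansion}
The functions $F_\C$ and $F_{[\C,0]}$ are real. For every discrete domain $\Lambda$
there are $\tau_\Lambda\in\R$ and $\alpha_\Lambda\in\C$, both $O(R^{-1/8})$, such
that for all fixed corners $c,d$,
\begin{align*}
F_\Lambda(c,d)&=F_\C(c,d)+\tau_\Lambda E(c,d)+O(R^{-9/8}),\\
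F_{[\Lambda,0]}(c,d)&=F_{[\C,0]}(c,d)+\re\big[\alpha_\Lambda E_{[0]}(c,d)\big]
+O(R^{-9/8}).
\end{align*}
\end{theorem}

\begin{proof}
Assume $c\ne d$, and insert Lemma~\ref{lem:far} into both kernels in
\eqref{eq:identity}. The sum has $O(R^2)$ terms, and $H(z,w)=O(R^{-1/8})$ by
Lemma~\ref{lem:bound}. So every product of size $O(R^{-3})$ in the expansion of
$K(c,z)K(d,w)$ contributes $O(R^{-9/8})$. This covers all the error terms, as well
as the products $\Psi_j(z)\Psi_k(w)$ with $j,k\ne0$. Dividing by
$\omega_c\omega_d$, we are left with
\begin{align*}
(F_\Lambda-F_\C)(c,d)
&=\sum_{j,k\in\{0,1\}}a_{jk}\,\omega_c^{2j-1}\omega_d^{2k-1}+O(R^{-9/8}),\\
(F_{[\Lambda,0]}-F_{[\C,0]})(c,d)
&=\sum_{\substack{j,k\in\{-1,0,1\}\\jk=0}}b_{jk}\,G_j(c)\,G_k(d)+O(R^{-9/8}).
\end{align*}
The coefficients are $\frac14$ times the double contour sums of $H(z,w)$ against
$\Phi_j(z)\Phi_k(w)$ and $\Psi_j(z)\Psi_k(w)$. They do not depend on $c,d$, and all
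of them except $b_{00}$ are $O(R^{-1/8})$.

The left sides are antisymmetric. Take half the difference of the formulae for
$(c,d)$ and $(d,c)$. The terms with $j=k$ disappear, including $b_{00}$. In the
first line there remains a multiple of
$\omega_c\overline{\omega}_d-\overline{\omega}_c\omega_d$, that is, of $E(c,d)$. In
the second line, by Lemma~\ref{lem:exp}(e), there remains a linear combination of
$E_{[0]}(c,d)$ and its complex conjugate. The coefficients are $O(R^{-1/8})$.

In particular, $F_\C$ and $F_{[\C,0]}$ are the limits of the real functions
$F_\Lambda$ and $F_{[\Lambda,0]}$ as $\Lambda\to\C$, so they are real. Taking real
parts completes the proof.
\end{proof}

\subsection{Identification of the Coefficients}

\begin{proposition}\label{prop:coefficients}
For $\Lambda=\Lambda_\delta$, as $\delta\to0$,
\[
\tau_\Lambda=\delta\,r_\Omega^{-1}(0)+o(\delta),\qquad
\alpha_\Lambda=\delta\,\cA_\Omega+o(\delta).
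\]
Moreover, $\kappa_e-F_\C(e^+,e^-)=\mu$ for every edge $e$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:pfaffian} and Theorem~\ref{thm:expansion},
\[
\E_\Lambda[\sigma_e]
=\kappa_e-F_\C(e^+,e^-)-\tau_\Lambda E(e^+,e^-)+O(R^{-9/8}).
\]
For $e=\frac{1+i}2$ we have $E(e^+,e^-)=E(\frac12,\frac i2)=-\frac{\sqrt2}\pi$.
Since $\tau_\Lambda\to0$ and $R^{-9/8}=o(\delta)$, comparison with
\eqref{eq:energy} gives the value of $\tau_\Lambda$ and the last claim for this
edge. The last claim extends to all edges, because
$\lim_{\Lambda\to\C}\E_\Lambda[\sigma_e]$ is invariant under lattice symmetries.

For $\alpha_\Lambda$ we use the pairs $(\frac12,\frac32)$ and
$(\frac i2,\frac{3i}2)$. From the definitions,
\[
\ex_u(\tfrac12)=\frac1{1+u},\quad
\ex_u(\tfrac32)=\frac{1-u}{(1+u)^2},\quad
\ex_u(\tfrac i2)=\frac1{1+iu},\quad
\ex_u(\tfrac{3i}2)=\frac{1-iu}{(1+iu)^2},
\]
and $\omega_c=i,1,\lambda,\lambda^3$ at these four corners. Computing one residue
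in each case, we find
\begin{gather*}
G_k(\tfrac12)=1,\qquad G_k(\tfrac32)=2ik,\qquad
G_k(\tfrac i2)=i^k,\qquad G_k(\tfrac{3i}2)=-2k\,i^{k+1},\\
q_{1/2}(v)=-i\,\frac{1+v}{1-v},\qquad
q_{i/2}(v)=\lambda^{-3}\,\frac{1+iv}{1-iv}.
\end{gather*}
Apply \eqref{eq:single} with $b=0$ and $b=\frac\pi2$, and use
$\int_0^\infty\frac{dr}{(1+r)\sqrt r}=\pi$. This gives
$H_{[\C,0]}(\frac12,\frac32)=-i$ and $H_{[\C,0]}(\frac i2,\frac{3i}2)=-1$. Hence
\[
F_{[\C,0]}(\tfrac12,\tfrac32)=-1,\quad E_{[0]}(\tfrac12,\tfrac32)=-2,\qquad
F_{[\C,0]}(\tfrac i2,\tfrac{3i}2)=1,\quad E_{[0]}(\tfrac i2,\tfrac{3i}2)=2i.
\]
The two corners of each pair share their vertex, so Lemma~\ref{lem:disorder}
applies with $\Gamma=\emptyset$. Together with Theorem~\ref{thm:expansion} and
$\alpha_\Lambda\to0$, it yields
\begin{align*}
\frac{\E_\Lambda[\sigma_2]}{\E_\Lambda[\sigma_0]}
&=\big|F_{[\Lambda,0]}(\tfrac12,\tfrac32)\big|
=1+2\re\alpha_\Lambda+O(R^{-9/8}),\\
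\frac{\E_\Lambda[\sigma_{2i}]}{\E_\Lambda[\sigma_0]}
&=\big|F_{[\Lambda,0]}(\tfrac i2,\tfrac{3i}2)\big|
=1-2\im\alpha_\Lambda+O(R^{-9/8}).
\end{align*}
Now compare with \eqref{eq:ratio}.
\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

It remains to substitute the expansions of Section~\ref{sec:scaling} into the
Pfaffians of Section~\ref{sec:multipoint}. The four matrices are antisymmetric by
construction. The matrix $\bE^\cB$ is real by definition, and $\bF^\cB$,
$\bF^\cB_{[0]}$ are real by Theorem~\ref{thm:expansion}.

\subsection{Spin-symmetric Fields}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By Theorem~\ref{thm:expansion} and Proposition~\ref{prop:coefficients}, for
$\Lambda=\Lambda_\delta$,
\[
F_\Lambda|_\cB+\bJ(m_e-\kappa_e)
=\bF^\cB+\bJ(m_e-\mu)+\delta\,r_\Omega^{-1}(0)\,\bE^\cB+o(\delta).
\]
The Pfaffian is a polynomial in the entries. So with
$\bF=\bF^\cB+\bJ(m_e-\mu)$, Proposition~\ref{prop:pfaffian} gives
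\begin{equation}\label{eq:evenm}
\E_{\Omega_\delta}\Big[\prod_{e\in\cB}(m_e-\sigma_{\delta e})\Big]
=\Pf(\bF)+\delta\,r_\Omega^{-1}(0)\,D_{\bE^\cB}\Pf(\bF)+o(\delta).
\end{equation}
The theorem is the case $m_e=\mu$.
\end{proof}

\subsection{Spin-antisymmetric Fields}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Proposition~\ref{prop:pfaffian} with one edge,
$\E_\Lambda[\sigma_0\sigma_e]/\E_\Lambda[\sigma_0]
=\kappa_e-F_{[\Lambda,0]}(e^+,e^-)$. By Theorem~\ref{thm:expansion}, this tends to
$\kappa_e-F_{[\C,0]}(e^+,e^-)$ as $\Lambda\to\C$, which proves the claim on
$\mu_e$. Put $\bF=\bF^\cB_{[0]}+\bJ(m_e-\mu_e)$. For $\Lambda=\Lambda_\delta$ we
have, as before,
\[
F_{[\Lambda,0]}|_\cB+\bJ(m_e-\kappa_e)
=\bF+\delta\,\re\big[\cA_\Omega\bE^\cB_{[0]}\big]+o(\delta).
\]
The matrix $\bF$ is real and $D_\bE\Pf(\bF)$ is complex-linear in $\bE$. Therefore
\begin{equation}\label{eq:oddm}
\frac{\E_{\Omega_\delta}\big[\sigma_0\prod_{e\in\cB}(m_e-\sigma_{\delta e})\big]}
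     {\E_{\Omega_\delta}[\sigma_0]}
=\Pf(\bF)+\delta\,\re\Big[\cA_\Omega\,D_{\bE^\cB_{[0]}}\Pf(\bF)\Big]+o(\delta).
\end{equation}
The theorem is the case $m_e=\mu_e$.
\end{proof}

By Theorem~\ref{thm:expansion} alone, the left sides of \eqref{eq:evenm} and
\eqref{eq:oddm} tend to the respective $\Pf(\bF)$ along any sequence
$\Lambda\to\C$.

\subsection{Spin Pattern Probabilities}

\begin{proof}[Proof of Corollary~\ref{cor:pattern}]
Since $\cB$ is the set of edges crossed by a spanning tree of $\cF$,
\[
\mathbf 1\{\sigma|_\cF\in\{\pm\rho\}\}=w_\rho\prod_{e\in\cB}(-\rho_e-\sigma_e),
\qquad
\mathbf 1\{\sigma|_\cF=\rho\}
=\frac{1+\rho_0\sigma_0}2\,\mathbf 1\{\sigma|_\cF\in\{\pm\rho\}\}.
\]
Apply \eqref{eq:evenm} and \eqref{eq:oddm} with $m_e=-\rho_e$, and then
\eqref{eq:spin}. The first terms are the infinite-volume limits by the observation
above, because $\E_\Lambda[\sigma_0]\to0$ as $\Lambda\to\C$ by monotonicity and
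\eqref{eq:spin}.
\end{proof}

\appendix

\section{Explicit Pattern Probabilities}\label{app:examples}

To illustrate the formulae, we recompute the two examples of
\cite[Appendix C]{GHP}.

\begin{corollary}
As $\delta\to0$,
\begin{align*}
\E_{\Omega_\delta}[\sigma_0\sigma_{2\delta}]
&=\frac2\pi\big(1+\delta\,r_\Omega^{-1}(0)\big)+o(\delta),\\
\frac{\E_{\Omega_\delta}[\sigma_0\sigma_{(1+i)\delta}\sigma_{2\delta}]}
     {\E_{\Omega_\delta}[\sigma_0]}
&=2(\sqrt2-1)\big(1+\delta\re\cA_\Omega\big)+o(\delta).
\end{align*}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:disorder},
$\E_\Lambda[\sigma_0\sigma_2]=|F_\Lambda(\frac12,\frac32)|$. We have
$H_\C(\frac12,\frac32)=\frac2{\pi i}\int_0^\infty(1+v)^{-2}dv$, so
$F_\C(\frac12,\frac32)=E(\frac12,\frac32)=-\frac2\pi$. The first formula follows
from Theorem~\ref{thm:expansion} and Proposition~\ref{prop:coefficients}.

For the second, take $e=\frac{3+i}2$, so that $e^+=1+\frac i2$, $e^-=\frac32$ and
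$\kappa_e=0$. Here $q_{3/2}(v)=-4iv/(1-v)^2$, and \eqref{eq:single} with
$b=\frac\pi2$ gives
\[
\mu_e=F_{[\C,0]}(e^-,e^+)
=\frac4\pi\int_0^\infty\frac{\sqrt r\,dr}{(1+r)(1+r^2)}=2(\sqrt2-1).
\]
Also $G_0(e^+)=\sqrt2-1$, $G_0(e^-)=0$ and $G_1(e^-)=2i$, so
$E_{[0]}(e^+,e^-)=-2(\sqrt2-1)$. Apply Theorem~\ref{thm:odd} with $\cB=\{e\}$.
\end{proof}

\begin{remark*}
The first formula and the constant term of the second agree with \cite{GHP}. The
first-order coefficient of the second differs from the one printed in the arXiv
version of that paper. Our value passes an independent check. The reflection in the
line $\re z=1$ preserves the set of three faces, exchanges the faces $0$ and $2$,
and reverses the sign of $\re\cA_\Omega$. By \eqref{eq:ratio}, this forces the
coefficient of $\delta\re\cA_\Omega$ to equal the constant term.
\end{remark*}

\end{document}
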